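\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\LD}{\mathrm{L}_D}
\newcommand{\gD}{\mathfrak{g}_D}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\bu}{\bullet}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\id}{id}

\title[A homotopy formula for linear free divisors]
{A homotopy formula and the global logarithmic comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

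\begin{document}

\begin{abstract}
Granger, Mond, Nieto-Reyes and Schulze proved that the global logarithmic
forms along a reductive linear free divisor $D\subseteq\CC^n$ compute the
cohomology of $\CC^n\ssm D$. We give a short direct proof.

Integration along the geodesics of a compact group defines an operator from
$1$-forms to functions. Cartan's formula turns it into a homotopy which
deforms every holomorphic form on $\CC^n\ssm D$ into a logarithmic one. The
argument needs no Lie algebra cohomology, and no information on the
cohomology or the orbits of the group.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\OO$, $\Der$ and $\Om^\bu$ are the sheaves of holomorphic
functions, vector fields and differential forms on $\CC^n$. Contraction with
a vector field $\xi$ in the first argument is written $\iota_\xi$, and the
Lie derivative is written $\Lie_\xi$. Cartan's formula reads
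$\Lie_\xi=d\iota_\xi+\iota_\xi d$.

Fix a reduced divisor $D=\{\Delta=0\}\subseteq\CC^n$ and put $U=\CC^n\ssm D$.
Following K.~Saito \cite{Sai80}, a vector field $\xi$ is \emph{logarithmic}
if $\xi(\Delta)\in\OO\cdot\Delta$, and a meromorphic form $\om$ is
\emph{logarithmic} if $\Delta\om$ and $\Delta\,d\om$ are holomorphic. The
resulting sheaves are $\Der(-\log D)$ and $\Om^\bu(\log D)$.

\begin{defi}
We say that $D$ is a \emph{linear free divisor} if $\Der(-\log D)$ has an
$\OO$-basis $\delta_1,\dots,\delta_n$ of global vector fields whose
coefficients are linear forms.
\end{defi}

In this case Saito's criterion \cite[(1.8)]{Sai80} allows us to take for
$\Delta$ the homogeneous polynomial $\det(\delta_i(x_j))$.

\begin{defi}
Let $G_D^\circ$ be the identity component of the algebraic group of all
$g\in\Gl_n(\CC)$ with $\Delta\circ g\in\CC\cdot\Delta$, and let $\gD$ be its
Lie algebra. The linear free divisor $D$ is \emph{reductive} if $G_D^\circ$
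is a reductive algebraic group.
\end{defi}

Normal crossing divisors, the discriminant of binary cubics and the
discriminants attached to roots of Dynkin quivers are examples, see
\cite{BM06,GMNS09}. Our purpose is to give a simpler proof of the
\emph{global logarithmic comparison theorem} (GLCT) for this class
\cite[Thm.~1.6]{GMNS09}. We obtain it in the following more precise form.

\begin{theo}\label{main}
For a reductive linear free divisor $D$, the restriction map
\begin{equation}\label{res}
\Ga(\CC^n,\Om^\bu(\log D))\hookrightarrow\Ga(U,\Om^\bu)
\end{equation}
is a homotopy equivalence of complexes. Consequently
\begin{equation}\label{glct}
H^*(\Ga(\CC^n,\Om^\bu(\log D)))\simeq H^*(\CC^n\ssm D;\CC).
\end{equation}
\end{theo}

The original proof, which is also the one outlined in the survey
\cite[\S1.5]{CMN23}, computes the two sides of \eqref{glct} separately. It
joins them through a compact real form $K$ of $G_D^\circ$, with Lie algebra
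$\kk$:
\begin{align*}
H^*(\Ga(\CC^n,\Om^\bu(\log D)))&\simeq H^*(\gD;\CC)\simeq H^*(\kk;\CC)\\
&\simeq H^*(K;\CC)\simeq H^*(G_D^\circ;\CC)\simeq H^*(U;\CC).
\end{align*}
Apart from complexification, this takes four different arguments:
\begin{itemize}
\item a homotopy built from the Euler field;
\item \'E.~Cartan's theorem on invariant forms on $K$;
\item the decomposition $G_D^\circ\approx K\times\mathbb{R}^n$;
\item the description of $U$ as one orbit with finite isotropy, followed by a
transfer argument.
\end{itemize}

We replace all four by one identity for forms on $U$. Write a form in the
coframe dual to $\delta_1,\dots,\delta_n$, and replace each coefficient by
its mean over $K$. These means are constants, so the new form is logarithmic.
We show that this operation is $\id-dh-hd$ for an explicit operator $h$ that
preserves logarithmic forms. In Section~\ref{sec:T} we construct $h$ on
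$1$-forms. In Section~\ref{sec:h} we extend it to all degrees and deduce the
theorem. Section~\ref{sec:ex} contains examples and is not needed for the
proof.

Besides Saito's criterion we quote four general facts. The first two are also
used in \cite{GMNS09}, and the last takes the place of de~Rham's theorem
on $K$.
\begin{enumerate}
\item[(F1)] If $\delta_1,\dots,\delta_n$ is a basis of $\Der(-\log D)$, then
the $q$-fold exterior products of the dual $1$-forms are a basis of
$\Om^q(\log D)$ \cite[(1.6), (1.8)]{Sai80}.
\item[(F2)] A complex reductive algebraic group has a compact connected
subgroup whose Lie algebra is a real form of the Lie algebra of the group
\cite[Ch.~5, \S2]{OV90}.
\item[(F3)] In a compact connected Riemannian manifold, the cut locus of a
point $p$ is a closed null set. Every point outside it is joined to $p$ by a
unique shortest geodesic, which depends smoothly on the point
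\cite[Thm.~10.34]{Lee18}.
\item[(F4)] On a Stein manifold, the complex of global holomorphic forms
computes the cohomology with complex coefficients; see e.g.\
\cite[\S1.1]{CMN23}.
\end{enumerate}
Fact (F4) applies to the complement of any divisor and gives no control of
poles. It serves only to pass from \eqref{res} to \eqref{glct}.

Several ideas below have a long history. Integrating along paths and averaging
over a compact group is the method of \'E.~Cartan and of Chevalley and
Eilenberg \cite{CE48}. Our $h$ is a contraction followed by an operator on
coefficients, as is the Casimir homotopy in the usual proof of Whitehead's
lemmas. Logarithmic forms are viewed as cochains in \cite{GMNS09}, and also by
de~Gregorio, Mond and Sevenheck \cite[Thm.~2.7]{GMS09}, who compute relative
logarithmic cohomology from the vanishing theorem of Hochschild and Serre
\cite[Thm.~10]{HS53}.

The closest general result is the formula $H^*(\kk;V)=H^*(\kk)\otimes V^K$
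for smooth Fr\'echet $K$-modules $V$. Ginzburg \cite[\S2.3.2]{Gin99} proves
it, together with the existence of continuous homotopy operators, using a
theorem of Mostow. Applied to $\OO(\CC^n)$ and $\OO(U)$, it would also show
that \eqref{res} is a quasi-isomorphism. We use none of these cohomological
theorems. Our contribution is the direct route to Theorem~\ref{main} through
Lemmas~\ref{T} and~\ref{h}.

The sheaf version of the comparison is a different question, which we do not
address. It holds for locally quasihomogeneous free divisors \cite{CMN96} and
fails for a linear free divisor in $\CC^5$ \cite{dV25}.

\section{Linear free divisors and compact subgroups of $\Gl_n(\CC)$}
\label{sec:T}

Let $D$ be a linear free divisor, and abbreviate the two complexes in
\eqref{res} to $F^\bu\subseteq E^\bu$. Put
$\LD=\langle\delta_1,\dots,\delta_n\rangle_\CC$. Taking the linear part of
$\sum a_i\delta_i$ shows that $\LD$ contains every linear logarithmic vector
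field. In particular, $\LD$ is closed under brackets.

A matrix $A$ defines the linear vector field $\xi_A(x)=Ax$, with flow
$e^{tA}$. By homogeneity of $\Delta$, this field is logarithmic exactly when
$\xi_A(\Delta)\in\CC\cdot\Delta$, that is, when
$\Delta\circ e^{tA}\in\CC\cdot\Delta$ for all $t$. Hence
$\LD=\{\xi_A\mid A\in\gD\}$.

The $\delta_i$ are a frame on $U$. So a form $\om\in E^q$ is the same thing as
an alternating $\CC$-multilinear map $\LD^q\to\OO(U)$. We call its values
$\om(\eta_1,\dots,\eta_q)$, $\eta_i\in\LD$, the \emph{coefficients} of $\om$.
By (F1),
\begin{equation}\label{log}
\om\in F^q\iff\text{all coefficients of $\om$ extend to entire functions.}
\end{equation}

From now on $D$ is reductive. Choose $K\subseteq G_D^\circ$ as in (F2), with
Lie algebra $\kk$ and Haar probability measure $dk$. Then $K$ preserves $U$,
and the fields $\xi_B$ with $B\in\kk$ span $\LD$ over $\CC$.

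Give $K$ a bi-invariant metric, so that the geodesics through $1$ are the
one-parameter subgroups. For $k$ outside the cut locus of $1$, write the
shortest geodesic from $1$ to $k$ as $e^{t\log k}$, $0\le t\le1$. On the cut
locus put $\log k=0$. By (F3), the map $\log\colon K\to\kk$ is bounded and
measurable, and $e^{\log k}=k$ for almost all $k$. Conjugations are isometries
fixing $1$, so
\begin{equation}\label{conj}
\log(uku^{-1})=u(\log k)u^{-1}\qquad(u,k\in K).
\end{equation}

For $x\in U$, consider the path $\gamma_{k,x}(t)=e^{t\log k}x$ in $U$. For
$\alpha\in E^1$, define
\begin{equation}\label{defT}
(T\alpha)(x)=-\int_K\Bigl(\int_{\gamma_{k,x}}\alpha\Bigr)dk
=-\int_K\int_0^1\alpha(\xi_{\log k})\bigl(e^{t\log k}x\bigr)\,dt\,dk .
\end{equation}

\begin{lemm}\label{T}
Formula \eqref{defT} defines a linear map $T\colon E^1\to E^0$ such that
\begin{enumerate}
\item\label{Ta} $T(F^1)\subseteq F^0$;
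\item\label{Tb} $f-T\,df$ is constant for every $f\in E^0$;
\item\label{Tc} $T\Lie_\xi=\Lie_\xi T$ for every $\xi\in\LD$.
\end{enumerate}
\end{lemm}

\begin{proof}
The last integrand in \eqref{defT} is holomorphic in $x$. Since $K$ is compact
and $\log$ is bounded, it is bounded in $(k,t)$, locally uniformly in $x$.
Thus $T\alpha$ is holomorphic, and $T$ is continuous for locally uniform
convergence.

\eqref{Ta} If $\alpha$ has entire coefficients, the same reasoning applies for
all $x\in\CC^n$.

\eqref{Tb} For almost all $k$ the path $\gamma_{k,x}$ runs from $x$ to $kx$,
so
\[
(f-T\,df)(x)=\int_Kf(kx)\,dk .
\]
This holomorphic function is $K$-invariant, hence killed by $\xi_B$ for all
$B\in\kk$. These fields span every tangent space of $U$ over $\CC$, and $U$ is
connected. So the function is constant.

\eqref{Tc} For $u\in K$, equation \eqref{conj} gives
$u\circ\gamma_{k,x}=\gamma_{uku^{-1},ux}$. As $dk$ is invariant under
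conjugation, $T(u^*\alpha)=u^*(T\alpha)$. Take $u=e^{sB}$ with $B\in\kk$ and
differentiate at $s=0$. This proves the claim for $\xi=\xi_B$, and the general
case follows by $\CC$-linearity in $\xi$.
\end{proof}

\section{Cohomology of the complement and logarithmic forms}\label{sec:h}

We extend $T$ to all degrees by letting it act on the first argument of a
form. Define $h\colon E^q\to E^{q-1}$ to be zero for $q\le0$, and for $q\ge1$
put
\begin{equation}\label{defh}
(h\om)(\eta_1,\dots,\eta_{q-1})
=T\bigl(\om(\,\cdot\,,\eta_1,\dots,\eta_{q-1})\bigr),\qquad\eta_i\in\LD .
\end{equation}
The right hand side is alternating and $\CC$-multilinear in the $\eta_i$, so
it does define a form on $U$.

\begin{lemm}\label{h}
The operator $S=dh+hd$ acts on each coefficient separately, as $Td$. That is,
for $\om\in E^q$ and $\eta_1,\dots,\eta_q\in\LD$,
\[
(S\om)(\eta_1,\dots,\eta_q)=T\,d\bigl(\om(\eta_1,\dots,\eta_q)\bigr).
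\]
\end{lemm}

\begin{proof}
Let $\xi\in\LD$. We first check that
\begin{equation}\label{comm}
\iota_\xi h=-h\iota_\xi,\qquad\Lie_\xi h=h\Lie_\xi .
\end{equation}
In degrees $q\ge2$ the first relation holds because
$\om(\,\cdot\,,\xi,\dots)=-\om(\xi,\,\cdot\,,\dots)$. In lower degrees both
sides vanish. For the second relation, take the Leibniz rule
\[
(\Lie_\xi\om)(\,\cdot\,,\eta_1,\dots,\eta_{q-1})
=\Lie_\xi\bigl(\om(\,\cdot\,,\eta_1,\dots,\eta_{q-1})\bigr)
-\sum_i\om(\,\cdot\,,\eta_1,\dots,[\xi,\eta_i],\dots,\eta_{q-1})
\]
and apply $T$. The left side becomes $(h\Lie_\xi\om)(\eta_1,\dots,\eta_{q-1})$.
By Lemma~\ref{T}\eqref{Tc}, and since $[\xi,\eta_i]\in\LD$, the right side
becomes the Leibniz expansion of $(\Lie_\xi h\om)(\eta_1,\dots,\eta_{q-1})$.

Now Cartan's formula and \eqref{comm} give
\[
\iota_\xi S
=(\Lie_\xi-d\iota_\xi)h-h(\Lie_\xi-d\iota_\xi)
=dh\iota_\xi+hd\iota_\xi
=S\iota_\xi .
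\]
So $S$ commutes with $\iota_{\eta_q}\cdots\iota_{\eta_1}$. On functions
$S=Td$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the chain map
\[
P=\id-dh-hd\colon E^\bu\to E^\bu .
\]
By Lemma~\ref{h}, it replaces each coefficient $f$ of a form by $f-T\,df$,
which is constant by Lemma~\ref{T}\eqref{Tb}. Hence $P(E^\bu)\subseteq F^\bu$
by \eqref{log}. Also $h(F^q)\subseteq F^{q-1}$, by \eqref{log}, \eqref{defh}
and Lemma~\ref{T}\eqref{Ta}. Thus $h$ is a homotopy between $P$ and the
identity both on $E^\bu$ and on $F^\bu$. In other words,
$P\colon E^\bu\to F^\bu$ is a homotopy inverse of \eqref{res}.

Finally, $U$ is Stein, being isomorphic to the closed submanifold
$\{t\Delta(x)=1\}$ of $\CC^{n+1}$. So $H^*(E^\bu)\simeq H^*(U;\CC)$ by (F4),
which gives \eqref{glct}.
\end{proof}

\section{Examples and further consequences}\label{sec:ex}

\begin{exem}
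For $D=\{0\}\subseteq\CC$ the group $K$ is the unit circle, and
$\log e^{i\theta}=i\theta$ for $|\theta|<\pi$. Formula \eqref{defT} gives
$T(x^m\,dx/x)=x^m/m$ for $m\ne0$, and $T(dx/x)=0$. So $P$ sends a function to
the constant term of its Laurent series, and a $1$-form $\alpha$ to
$\operatorname{res}_0(\alpha)\,dx/x$.
\end{exem}

The next example shows why we average the coefficients of a form. The usual
average $\int_Kk^*\om\,dk$ need not be logarithmic.

\begin{exem}
Let $D$ be defined by the product of the maximal minors of a $2\times3$ matrix
\cite[Ex.~5.3]{GMNS09}. Here $G_D^\circ=(\Gl_2(\CC)\times(\CC^*)^3)/\CC^*$
acts simply transitively on $U$, so the invariant $1$-forms on $U$ form a
space of dimension $6$. If such a form is logarithmic, its coefficients are
entire and invariant under scalars, hence constant. The form is then an
invariant linear functional on $\gD\simeq\mathfrak{sl}_2(\CC)\oplus\CC^3$.
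These functionals form a space of dimension only $3$.
\end{exem}

Lie algebra cohomology, an intermediate step in \cite{GMNS09}, now appears as
a consequence.

\begin{coro}
For a reductive linear free divisor, $H^*(U;\CC)\simeq H^*(\LD;\CC)$.
\end{coro}

\begin{proof}
The chain map $P$ is homotopic to the identity, and it is a projection onto
the forms with constant coefficients. On these forms the invariant formula for
$d$ reduces to the differential of the Chevalley--Eilenberg complex of $\LD$
with trivial coefficients.
\end{proof}

\begin{rema}
Let $W\subseteq\CC^n$ be a connected $K$-invariant open set. The paths
$\gamma_{k,x}$ with $x\in W$ stay in $W$, and $W\ssm D$ is connected. So
Sections~\ref{sec:T} and~\ref{sec:h} apply with $W$ in place of $\CC^n$, and
\[
\Ga(W,\Om^\bu(\log D))\hookrightarrow\Ga(W\ssm D,\Om^\bu)
\]
is a homotopy equivalence. If $W$ is Stein, for instance a ball about $0$ for
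a $K$-invariant Hermitian norm, then both complexes compute
$H^*(W\ssm D;\CC)$.
\end{rema}

\begin{thebibliography}{GMNS09}

\bibitem[BM06]{BM06}
R.-O. Buchweitz and D. Mond,
\emph{Linear free divisors and quiver representations},
in: Singularities and computer algebra, London Math. Soc. Lecture Note Ser.
324, Cambridge Univ. Press, 2006, 41--77.

\bibitem[CE48]{CE48}
C. Chevalley and S. Eilenberg,
\emph{Cohomology theory of Lie groups and Lie algebras},
Trans. Amer. Math. Soc. \textbf{63} (1948), 85--124.

\bibitem[CMN96]{CMN96}
F.~J. Castro-Jim\'enez, L. Narv\'aez-Macarro and D. Mond,
\emph{Cohomology of the complement of a free divisor},
Trans. Amer. Math. Soc. \textbf{348} (1996), 3037--3049.

\bibitem[CMN23]{CMN23}
F.~J. Castro-Jim\'enez, D. Mond and L. Narv\'aez-Macarro,
\emph{Logarithmic comparison theorems}, arXiv:2303.05417.

\bibitem[dV25]{dV25}
A. del Valle Rodr\'iguez,
\emph{On strong Euler-homogeneity and Saito-holonomicity for complex
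hypersurfaces. Applications to a conjecture on free divisors},
arXiv:2504.21829.

\bibitem[Gin99]{Gin99}
V.~L. Ginzburg,
\emph{Equivariant Poisson cohomology and a spectral sequence associated with
a moment map}, Internat. J. Math. \textbf{10} (1999), 977--1010;
arXiv:dg-ga/9611002.

\bibitem[GMNS09]{GMNS09}
M. Granger, D. Mond, A. Nieto-Reyes and M. Schulze,
\emph{Linear free divisors and the global logarithmic comparison theorem},
Ann. Inst. Fourier (Grenoble) \textbf{59} (2009), 811--850.

\bibitem[GMS09]{GMS09}
I. de Gregorio, D. Mond and C. Sevenheck,
\emph{Linear free divisors and Frobenius manifolds},
Compos. Math. \textbf{145} (2009), 1305--1350; arXiv:0802.4188.

\bibitem[HS53]{HS53}
G. Hochschild and J.-P. Serre,
\emph{Cohomology of Lie algebras},
Ann. of Math. (2) \textbf{57} (1953), 591--603.

\bibitem[Lee18]{Lee18}
J.~M. Lee,
\emph{Introduction to Riemannian manifolds}, 2nd ed.,
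Grad. Texts in Math. 176, Springer, 2018.

\bibitem[OV90]{OV90}
A.~L. Onishchik and \`E.~B. Vinberg,
\emph{Lie groups and algebraic groups}, Springer, 1990.

\bibitem[Sai80]{Sai80}
K. Saito,
\emph{Theory of logarithmic differential forms and logarithmic vector fields},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 265--291.

\end{thebibliography}

\end{document}
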